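\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Theorem~\ref{main}}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\AH}{AH}
\DeclareMathOperator{\PSL}{PSL}
\newcommand{\hy}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Foliations at infinity which do not fill]{Measured foliations at infinity:\\
Limits of surface groups and pairs of foliations which do not fill}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schlenker asked whether the two measured foliations at infinity of a
quasi-Fuchsian manifold always fill the surface, as its bending laminations
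do. We show (\ref{main}) that they need not: in every sufficiently large genus
they can have a closed leaf in common. It follows that an unbounded set of
marked quasi-Fuchsian manifolds can share one pair of foliations.

The examples are found near limits of surface groups, of a kind constructed by
Thurston, in which the limit set has invaded both components of the domain of
discontinuity. The invasion adds the same Eisenstein series to both Schwarzian
derivatives (\ref{horodiscs}). A construction with quadratic differentials on
an annulus (\ref{two leaves}) shows that this lets leaves on the two sides
close up in the same homotopy class.
\end{abstract}
\maketitle
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

Let $S$ be a closed oriented surface of genus at least two, and let $Q$ be a
quasi-Fuchsian manifold homeomorphic to $S\times\R$. Its domain of
discontinuity has two components $\Omega_\pm$. The Schwarzian derivatives of
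the conformal maps from $\Omega_\pm$ to a half-plane descend to holomorphic
quadratic differentials $q_\pm$ on the two surfaces at infinity. Their
horizontal foliations $F_\pm$ are the \emph{measured foliations at infinity}
of $Q$. Two measured foliations \emph{fill} if every nonzero measured
foliation has positive intersection number with at least one of them. We will
prove

\begin{theorem}[Foliations need not fill]\label{main}
There is a number $g_0$ with the following property. If $S$ has genus at least
$g_0$, then there are a quasi-Fuchsian manifold $Q\cong S\times\R$, which is
not Fuchsian, and an essential simple closed curve $c$ on $S$, such that each
of $q_+$ and $q_-$ has a closed horizontal leaf homotopic to $c$. In
particular
$$i(c,F_+)=i(c,F_-)=0,$$
and the measured foliations at infinity of $Q$ do not fill.
\end{theorem}

Schlenker \cite{Sch17} introduced $F_\pm$ as counterparts at infinity of the
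bending laminations of the convex core. They play the same role in the
variation of the renormalized volume that the bending laminations play in the
variation of the dual volume. The bending laminations of a non-Fuchsian
manifold always fill, and this is one of the two conditions in Bonahon and
Otal's description of the pairs that occur \cite{BO04}. Schlenker asked
whether $F_+$ and $F_-$ fill as well; see also the surveys \cite{Sch19,Sch25}.
The best result so far is that of Choudhury and Markovi\'c \cite{CM}, who
proved that they do when $Q$ is close enough to the Fuchsian locus. They also
realized all small multiples of any filling pair, extending work of Choudhury
\cite{Ch}. Theorem~\ref{main} answers the general question in the negative.

Filling is also the hypothesis of Thurston's double limit theorem \cite{Th},
and its failure has the consequence one would expect. Write $\AH(S)$ for the
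space of discrete faithful representations of $\pi_1(S)$ in
$\PSL_2(\mathbb C)$, up to conjugacy.

\begin{corollary}[Unbounded fibers]\label{fibers}
The marked quasi-Fuchsian manifolds with a given filling pair of foliations at
infinity form a relatively compact subset of $\AH(S)$. In every genus at least
$g_0$ there is a pair, which does not fill, for which this set is infinite and
not relatively compact.
\end{corollary}

There is a good reason to expect the opposite of Theorem~\ref{main}. When a
circle is perturbed, whatever one side gains the other loses. To first order
the two Schwarzians are therefore negatives of each other, after a reflection.
The horizontal leaves of one are then the vertical leaves of the other, and no
homotopy class is both horizontal and vertical. To escape from this, both
sides must lose at once.

The limits of surface groups in \cite{Th} do exactly that. If the two
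conformal structures of a quasi-Fuchsian group are sent to infinity in
directions which fill, the groups subconverge, and the limit set can take over
the whole sphere. If they are sent to infinity by Dehn twists about a
multicurve, there is still a limit \cite[\S7]{Th}, and each component of the
domain of discontinuity loses a horodisc at every new cusp. We arrange that
these horodiscs are small and are placed as for the modular group. Up to scale
and a small error, the Schwarzians then satisfy
$$q_+=\varphi,\qquad q_-^*=-\varphi-p.$$
Here the star denotes reflection, $p$ is the Eisenstein series of weight four,
and $\varphi$ can be prescribed almost freely on an annulus.

The remaining problem is to find $\varphi$ with a closed horizontal leaf, such
that $\varphi+p$ has a closed vertical leaf. The vertical leaves of $p$ run
from cusp to cusp and never return. We turn one of them around in a hairpin,
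by giving $\varphi$ a pole just inside the bend.

After background in \S\ref{background}, the differential $\varphi$ is
constructed in \S\ref{leaves}. It is approximated by cusp forms in
\S\ref{cusp forms}, and the effect of the horodiscs is computed in
\S\ref{estimate}. Theorem~\ref{main} is assembled in \S\ref{proof}, and
Corollary~\ref{fibers} is proved in \S\ref{last}. The argument gives no
explicit value of $g_0$, and it says nothing about small genus.

Several ingredients are borrowed. The limits by Dehn twists go back to
J{\o}rgensen and Thurston; see also \cite{KT}. We write the limit groups down
by Klein--Maskit combination in the manner of Bromberg \cite{Br} and Magid
\cite{Mag}. The plan of solving a problem on quadratic differentials in a
model, and then transferring the solution to surfaces of large genus, is in
the spirit of Markovi\'c's examples of minimal surfaces \cite{Mar}.

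\section{Quasi-Fuchsian groups and their limits}\label{background}

We write $\hy$ for the upper half-plane, with coordinate $z=x+iy$. Let
$\Omega$ be a simply connected domain with Poincar\'e metric
$\rho_\Omega|dz|$ of curvature $-1$. Denote by $q_\Omega$ the Schwarzian
derivative of any conformal map $u\colon\Omega\to\hy$. With
$\ell=\log\rho_\Omega$, and for simply connected $\Omega'\subset\Omega$,
\begin{equation}\label{schwarzian}
q_\Omega=2(\ell_{zz}-\ell_z^2)\,dz^2,\qquad
q_{\Omega'}=q_\Omega+u^*q_{u(\Omega')}.
\end{equation}
The differentials $q_\pm$ are the quotients of $q_{\Omega_\pm}$. This is the
sign convention of \cite{Sch17}. The same definition applies to any
incompressible component of the conformal boundary of a geometrically finite
manifold.

A \emph{horizontal leaf} of a quadratic differential $q$ is a curve on whose
tangent vectors $q$ is positive, and a \emph{vertical leaf} is a horizontal
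leaf of $-q$. Leaves contain no zeros or poles. We often identify a
differential with its coefficient. If $q$ is defined in the lower half-plane,
put $q^*(z)=\overline{q(\bar z)}$. Complex conjugation carries horizontal
leaves of $q$ to horizontal leaves of $q^*$.

Having a closed leaf is one real condition, in the following sense.

\begin{proposition}[Closing a leaf]\label{closing}
Let $q_0$ be a holomorphic quadratic differential invariant under a M\"obius
transformation $\sigma_0$. Let $a$ be an embedded arc, from $z_0$ to
$\sigma_0z_0$, of a $\sigma_0$-invariant oriented horizontal leaf. Consider
pairs $(q,\sigma)$, with $q$ holomorphic and $\sigma$-invariant, such that
$\sigma$ is close to $\sigma_0$ and $q$ is uniformly close to $q_0$ on a fixed
neighborhood of $a$. The period
$$\Pi(q,\sigma)=\int_{z_0}^{\sigma z_0}\sqrt q,$$
taken along a path near $a$, depends continuously on $(q,\sigma)$. Whenever it
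is real, $q$ has a $\sigma$-invariant horizontal leaf through $z_0$.
\end{proposition}

\begin{proof}[Proof of \ref{closing}]
A primitive of $\sqrt{q_0}$ maps a neighborhood of $a$ conformally onto a
neighborhood of the real segment $[0,\Pi(q_0,\sigma_0)]$. The corresponding
primitive of $\sqrt q$ is uniformly close to it, so it has an inverse on a
fixed neighborhood of that segment. If $\Pi(q,\sigma)$ is real, the preimage
of $[0,\Pi(q,\sigma)]$ is a horizontal arc from $z_0$ to $\sigma z_0$. Its
final direction is close to the image under $\sigma$ of its initial direction.
Both are horizontal, so they agree.
\end{proof}

We will solve two such conditions at a time by the Poincar\'e--Miranda
theorem. It says that two continuous functions on a square have a common zero
if the first has opposite signs on the left and right sides, and the second
has opposite signs on the top and bottom.

Let $Q(X,Y)$ be the quasi-Fuchsian manifold with conformal boundary $X\sqcup Y$.
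We need two results about limits. The first is the case of
\cite[Theorem~7.2]{Th} in which all the curves lie on one level. In the form
stated here it is the Dehn filling theorem for geometrically finite manifolds;
see \cite{KT,BO88,Co} and \cite[Theorem~1.2]{Mag}.

\begin{theorem}[Drilled limits]\label{drilled}
Let $\delta$ be a multicurve on $S$, and let $\tau$ be the product of the Dehn
twists about its components. Let $N$ be a geometrically finite hyperbolic
structure on $S\times\R\setminus\delta\times\{0\}$, with a rank two cusp at
each component of $\delta$, no other cusps, and conformal boundary
$X\sqcup Y$. Then the manifolds $Q_n=Q(\tau^nX,\tau^{-n}Y)$ are Dehn fillings
of $N$ with the same conformal boundary. After conjugation, the homomorphisms
$\pi_1(N)\to\pi_1(Q_n)\subset\PSL_2(\mathbb C)$ converge to the holonomy of
$N$.
\end{theorem}

We may thus regard the Schwarzians of $Q_n$ as differentials on the fixed
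surfaces $X$ and $Y$.

\begin{corollary}[Schwarzians converge]\label{converge}
The Schwarzians of $Q_n$ converge to those of $N$. The convergence is uniform
when $N$ ranges over a compact family of quasiconformal deformations.
\end{corollary}

\begin{proof}[Proof of \ref{converge}]
By Nehari's inequality the Schwarzians on $X$ lie in a compact set. Any limit
defines a projective structure on $X$ with the same holonomy as the top end of
$N$. Projective structures on a given closed Riemann surface are determined by
their holonomy \cite[\S5]{Du}, so the limit is the Schwarzian of $N$. The same
holds on $Y$. If $(X_n,Y_n)\to(X,Y)$, the manifolds
$Q(\tau^nX_n,\tau^{-n}Y_n)$ are quasiconformal deformations of $Q_n$ with
dilatation tending to $1$. Their holonomies have the same limit, and the same
argument applies to them. This gives the uniformity.
\end{proof}

The second result is the double limit theorem, in the version
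\cite[Theorem~6.3]{Th}.

\begin{theorem}[Double limit theorem; Thurston]\label{double}
Let $\mu$ and $\nu$ be measured laminations which fill $S$. A sequence in
$\AH(S)$ in which $\mu$ and $\nu$ have bounded length has a convergent
subsequence.
\end{theorem}

\section{A pair of closed leaves}\label{leaves}

Let $p=E(z)\,dz^2$, where
$$E(z)=\sum_g g'(z)^2=1+240\sum_{n\ge1}\Big(\sum_{d\mid n}d^3\Big)e^{2\pi inz}$$
and $g$ runs over the cosets in $\PSL_2(\Z)$ of the group of translations. The
differential $p$ is invariant under $\PSL_2(\Z)$. The function $E$ is positive
on the lines $x\in\Z$, so these lines are vertical leaves. For $y\ge2$ we have
$|E-1|\le10^{-3}e^{-2\pi(y-2)}$.

Fix the hyperbolic element
$$\gamma(z)=4-1/z.$$
It carries the line $x=0$, directed upward, to the line $x=4$, directed
downward.

\begin{theorem}[Two closed leaves]\label{two leaves}
There are a compact annulus $A\subset\hy/\langle\gamma\rangle$, with analytic
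boundary curves $\alpha_+$ and $\alpha_-$ homotopic to the core, and a
quadratic differential $\varphi$, holomorphic near $A$ and not a constant
multiple of $p$, such that
\begin{description}
\item[(a)] $\alpha_+$ is a horizontal leaf of $\varphi$, and
\item[(b)] $\alpha_-$ is a vertical leaf of $\varphi+p$.
\end{description}
\end{theorem}

The curve $\alpha_-$ will climb the line $x=0$, turn at a great height, and
come down the line $x=4$. Here is the model for the turn.

\begin{proposition}[Hairpin]\label{hairpin}
Let $Z_0(w)=\int_0^w\sqrt{1-4i/w}\,dw$ on the complement of the ray
$i[0,\infty)$, where the square root has positive real part. The differential
$(1-4i/w)\,dw^2$ has a vertical leaf which crosses the imaginary axis once,
between the pole $0$ and the zero $4i$. Its two halves descend to infinity as
graphs over the imaginary axis. On the left half $\re Z_0=-2$, and on the
right half $\re Z_0=2$.
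\end{proposition}

\begin{proof}[Proof of \ref{hairpin}]
The function $1-4i/w$ is real and nonpositive only on $i(0,4]$. So $\re Z_0$
increases strictly to infinity along each horizontal ray in the right
half-plane. Its boundary value at $iy$ is $0$ for $y\le0$, and is
$\int_0^y\sqrt{4/t-1}\,dt$ for $0\le y\le4$. This reaches $2\pi>2$ at $y=4$,
and stays constant above that. Hence the level curve $\re Z_0=2$ is a graph
over an interval $y<y_*$, with $0<y_*<4$. It meets the imaginary axis at a
right angle, because the coefficient is negative there. Together with its
mirror image it forms the required leaf.
\end{proof}

Let $\mathcal H$ be the compact arc of this leaf on which $\im w\ge-40$. The
square root changes sign when it is continued along $\mathcal H$.

To obtain (a), we use differentials for which the boundary of a domain is
automatically horizontal. Let $U$ be simply connected, let $a_1\ne a_2$ be
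points of $U$, and let $g\colon U\to\hy$ be conformal, with $\zeta_j=g(a_j)$.
Put
$$\psi[U,a_1,a_2]=g^*\left(\frac{\im\zeta_1\,\im\zeta_2\;d\zeta^2}
{(\zeta-\zeta_1)(\zeta-\bar\zeta_1)(\zeta-\zeta_2)(\zeta-\bar\zeta_2)}\right).$$
The differential in parentheses is positive on the real axis. If $d_j$ denotes
hyperbolic distance in $U$ from $a_j$, the identity
$|\zeta-\zeta_j||\zeta-\bar\zeta_j|=2\im\zeta\,\im\zeta_j\sinh d_j$ gives
\begin{equation}\label{modulus}
|\psi|=\frac{\rho_U^2}{4\sinh d_1\sinh d_2}.
\end{equation}
These two facts show that $\psi$ does not depend on $g$. It has a simple pole
at $a_1$, where its coefficient has residue
\begin{equation}\label{residue}
r_1=\frac{g'(a_1)\,\im\zeta_2}{2i\,(\zeta_1-\zeta_2)(\zeta_1-\bar\zeta_2)}.
\end{equation}
The residue $r_2$ at $a_2$ is given by the symmetric formula.

\begin{proposition}[Slit]\label{slit}
For each $\theta>0$ there is a compact segment $I\subset\{x>0,\ y\ge0\}$, with
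exactly one endpoint on $\R$, and there are points $a_1,a_2$ of the imaginary
axis, with $a_2=i/2$ and $1<\im a_1<2$, such that the residues of
$\psi[\hy\setminus I,a_1,a_2]$ satisfy
$$\big|\,r_1/|r_1|+i\,\big|<\theta,\qquad |r_2|<\theta|r_1|.$$
\end{proposition}

\begin{proof}[Proof of \ref{slit}]
Fix a small $\beta>0$ and put $u=ie^{i\beta}$. Let $I_0$ be the segment which
starts at $i$ and runs in the direction $-u$ to the real axis. It lies in
$\{x\ge0\}$. Choose $g\colon\hy\setminus I_0\to\hy$ with $g(i)=0$. By
reflection, $g$ is an analytic function of $t=i\sqrt{(z-i)/u}$ near the tip of
the slit, and $g=\kappa t+O(t^2)$ with $\kappa>0$.

Take $a_1=i+\epsilon u$ and $a_2=\re a_1+i/2$, and let $\epsilon\to0$. Then
$\zeta_1\to0$, while $\zeta_2\to g(i/2)\in\hy$, and
$g'(a_1)\sim i\kappa/(2u\sqrt\epsilon)$. By \eqref{residue}, $r_1$ is
asymptotic to a positive constant times
$\epsilon^{-1/2}u^{-1}=-i\epsilon^{-1/2}e^{-i\beta}$. The formula for $r_2$
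contains the factor $\im\zeta_1$, so $r_2\to0$. Fix $\beta$ and then
$\epsilon$ small enough, and translate everything to the right by
$\epsilon\sin\beta$.
\end{proof}

\begin{remark}
The slit is what gives $r_1$ the correct sign. The horizontal leaf issuing
from $a_1$ is the hyperbolic geodesic to $a_2$. In the half-plane it goes
straight down, and the hairpin would open upward. The slit forces this
geodesic to leave $a_1$ upward, although the straight segment from $a_1$ down
to $a_2$ still lies in the domain.
\end{remark}

\begin{proof}[Proof of \ref{two leaves}]
Fix a small $\theta$, and take $I,a_j,r_j$ from \ref{slit}. Let $R$ be large.
Implied constants may depend on $\theta$, but not on $R$ or on the parameter
$\xi$ introduced below. We call a quantity \emph{negligible} if it becomes as
small as we please when first $\theta$ is taken small and then $R$ large.

\medskip\noindent\emph{The differential.}
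For $n\ne0$ we can write
$$\gamma^n(z)=\gamma^n(\infty)-\frac1{e_n^2\,(z-\gamma^{-n}(\infty))},$$
where $\gamma^{\pm n}(\infty)\in[0,4]$, and $|e_n|\ge1$ grows exponentially
with $|n|$. In particular
\begin{equation}\label{heights}
\im\gamma^n(z)\le\frac1{e_n^2\,\im z}\qquad(n\ne0).
\end{equation}
The segment $RI$ lies in the half-plane $x>4$, whose images under the powers
of $\gamma$ are disjoint. For $n\ne0$ the arcs $\gamma^n(RI)$ lie within
$O(1/R)$ of $[0,4]$, and they accumulate only at the fixed points of $\gamma$.
Therefore
$$\tilde B=\hy\setminus\bigcup_n\gamma^n(RI)$$
is a simply connected $\gamma$-invariant domain. Moreover $R^{-1}\tilde B$
converges to $\hy\setminus I$ in the sense of Carath\'eodory.

Let $\xi=(\xi_1,\xi_2)\in\R^2$ satisfy $|\xi_1|\le\sqrt R$ and
$|\xi_2-\xi_1|\le\sqrt R$. Put $b_j=Ra_j+\xi_j$ and
$$\varphi_0=\frac{4R}{|r_1|}\,\psi[\tilde B,b_1,b_2],\qquad
\varphi=\sum_{n\in\Z}(\gamma^n)^*\varphi_0 .$$
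Uniformize $\tilde B$ by $\hy$ so that $\gamma$ acts as a dilation. In this
coordinate the series converges on $\mathbb C^*$ away from the poles, and its
sum is positive on $\R^*$. So $\varphi$ is a meromorphic differential on the
annulus $B=\tilde B/\langle\gamma\rangle$, with poles only at the images of
$b_1$ and $b_2$. It extends across both ideal boundary circles of $B$, and
these circles are closed horizontal leaves. Hence
\begin{equation}\label{ends}
\text{\emph{$\varphi$ has closed horizontal leaves arbitrarily near each end of $B$.}}
\end{equation}

\medskip\noindent\emph{Its size.}
Let $\Sigma$ be the rectangle $|x|\le R^{2/3}$, $2\le y\le\im b_1+R^{2/3}$. We
claim that $\varphi=O(1/R)$ on every fixed compact subset of $\hy$, and that
\begin{equation}\label{size}
\varphi=\frac{m_1}{z-b_1}+\frac{m_2}{z-b_2}+O(1/R)\quad\text{on }\Sigma,
\qquad m_j\to\frac{4r_j}{|r_1|}.
\end{equation}
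Thus $m_1+4i$ and $m_2$ are negligible.

On the part of $\Sigma$ where $y\ge R/4$, the formula \eqref{size} holds for
$\varphi_0$. Indeed, after division by $R$ this part stays in a compact subset
of $\hy\setminus I$, on which the Riemann maps converge. For the rest we use
\eqref{modulus}. Distances in $\tilde B$ are at least those in $\hy$, so
$d_j(z)\ge\log(\im b_j/\im z)$. Consequently
$$|(\gamma^n)^*\varphi_0|(z)\le\frac CR\,\rho_{\tilde B}(z)^2\,(\im\gamma^nz)^2
\qquad\text{whenever }\im\gamma^nz\le R/4 .$$
If $z$ lies in $\Sigma$ or in a fixed compact set, then $\tilde B$ contains a
disc about $z$ of radius comparable to $y$, so that
$\rho_{\tilde B}(z)\le C/y$. The term $n=0$ is therefore $O(1/R)$ when
$y\le R/4$, as are the two polar terms in \eqref{size}. By \eqref{heights} the
terms $n\ne0$ sum to $O(1/R)$. This proves the claim.

\medskip\noindent\emph{Placing the poles.}
Let $\omega$ be the coefficient of $p+\varphi$, and let
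$$\Sigma'=\{z\in\Sigma:\ y\le\im b_1-40,\ |z-b_2|\ge1\}.$$
On $\Sigma'$ we have $|\omega-1|\le1/5$, and we take $\sqrt\omega$ near $1$.
The vertical leaves in $\Sigma'$ are graphs $x(y)$ with
$|dx/dy|\le|\omega-1|$. By \eqref{size}, along any such leaf or any vertical
segment in $\Sigma'$,
\begin{equation}\label{drift}
\int|\omega-1|\,dy=O(\log R).
\end{equation}
Near the upper pole, $w\,\omega(b_1+w)$ differs negligibly from $w-4i$ on any
fixed disc.

On the rectangle $\Sigma'\cap\{y\ge\im b_2+1\}$ define
$Z(z)=\int_{b_1}^z\sqrt\omega\,dz$, where the path begins by going straight
down from $b_1$. Put
$$P_1(\xi)=\re Z(b_2+i).$$
Compute this along a vertical segment followed by a horizontal one. By
\eqref{drift}, $P_1$ has the sign of $\xi_2-\xi_1$ when
$|\xi_2-\xi_1|=\sqrt R$.

Next consider the following path from $2i$ to $\gamma(2i)=4+i/2$.
\begin{description}
\item[(1)] Go horizontally to $\xi_2-2+2i$, and up to $b_2-2+i$.
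\item[(2)] Go horizontally, and then up, to the left end of $b_1+\mathcal H$.
\item[(3)] Follow $b_1+\mathcal H$.
\item[(4)] Go down, and then horizontally, to $b_2+2+i$.
\item[(5)] Go down to $\xi_2+2+2i$, and horizontally to $4+2i$.
\item[(6)] Go down to $4+i/2$.
\end{description}
It meets no zero or pole of $\omega$. Continue $\sqrt\omega$ along it, starting
near $1$, and let $P_2(\xi)$ be the real part of $\int\sqrt\omega\,dz$. The
square root is near $1$ on (1) and (2), and near $-1$ on (4) and (5). The
vertical segments and (3) contribute $O(\log R)$. The horizontal segments have
total length at most $6\sqrt R+O(1)$. Hence
$$|P_2(\xi)-2\xi_1|\le\tfrac65\sqrt R+O(\log R),$$
and $P_2$ has the sign of $\xi_1$ when $|\xi_1|=\sqrt R$.

Both functions are continuous in $\xi$. By the Poincar\'e--Miranda theorem we
can fix $\xi$ so that
$$P_1(\xi)=P_2(\xi)=0 .$$

\medskip\noindent\emph{The vertical leaf.}
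By \ref{hairpin}, $p+\varphi$ has a vertical arc close to $b_1+\mathcal H$,
with its ends on the line $y=\im b_1-40$, and with $\re Z=-2$ at its left end.
This arc and that line enclose the simple pole $b_1$ and no zero. Continuation
around a simple pole changes $Z$ to $-Z$, so $\re Z=2$ at the right end.

Extend both ends downward, and call the extensions the two legs. By
\eqref{drift} they move sideways by only $O(\log R)$ while they are in
$\Sigma'$, so they cannot leave through the sides of $\Sigma$. In the band
$|y-\im b_2|\le1$ of $\Sigma'$, the quantity $\omega-1$ is negligible. Since
$P_1=0$, the legs reach the top of this band at $x=\xi_2-2$ and $x=\xi_2+2$,
up to negligible errors. They therefore pass $b_2$ on opposite sides. At the
bottom of the band, the real part of $\int\sqrt\omega\,dz$ from one leg to the
other is $4$, up to a negligible error. This quantity is constant from there
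on. The legs reach the line $y=2$ at points $z_L$ and $z_R$.

On that line use the coordinate $t(z)=\re\int_{2i}^z\sqrt E\,dz$. It is
strictly increasing. Also $t(4+2i)=4$, since $\sqrt E$ has period one and mean
one. The points $z_L,z_R$ are within $O(\sqrt R)$ of $2i$, and
$\varphi=O(1/R)$ there. So $t(z_R)-t(z_L)-4$ is negligible.

Without crossing a zero or pole, we can deform the path defining $P_2$ to the
following one: go horizontally from $2i$ to $z_L$, along the leaf to $z_R$,
horizontally to $4+2i$, and then along (6). The leaf contributes nothing to
$P_2$, and (6) contributes $O(1/R)$. So $P_2=0$ implies that
$t(z_L)+t(z_R)-4$ is negligible. It follows that $z_L$ is negligibly far from
$2i$, and $z_R$ from $4+2i$.

The segment (6) is a vertical leaf of $p$. The right leg therefore follows it
closely, and arrives near $\gamma(z_L)$. The imaginary part of
$\sqrt\omega\,dz$ is positive in the direction of travel all along the leaf,
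and $\gamma$ carries the initial direction close to the final one. So the
final branch of $\sqrt{p+\varphi}$ is the image under $\gamma$ of the initial
branch. The period from a point to its image under $\gamma$ is then unchanged
when the point moves from $2i$ to $z_L$. Its real part is $P_2=0$, so the leaf
passes through $\gamma(z_L)$ exactly. It projects to a closed vertical leaf
$\alpha_-\subset B$ of $p+\varphi$, which is simple and homotopic to the core.

\medskip\noindent\emph{The horizontal leaf.}
The poles $b_1$ and $b_2$ are joined by a path which runs between the two
legs, at height at least $R/4$. By \eqref{heights}, the other translates of
the arc from $z_L$ to $\gamma(z_L)$ have bounded height, and miss this path.
So both poles lie on the same side of $\alpha_-$ in $B$. On the other side,
\eqref{ends} provides a closed horizontal leaf $\alpha_+$ of $\varphi$,
disjoint from $\alpha_-$. Let $A$ be the annulus between the two curves. Then
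$\varphi$ is holomorphic near $A$. It is not a multiple of $p$, because its
continuation to $B$ has poles.
\end{proof}

\section{Cusp forms on covers of the modular surface}\label{cusp forms}

We now move the solution of \S\ref{leaves} to a surface of finite area. Any
approximation will destroy the closed leaves, so we carry along two parameters
with which to close them again. Put $\sigma=\gamma^2$. This element lies in
the torsion-free congruence subgroup $\Gamma(2)$. By a \emph{cusp form} we
mean an integrable holomorphic quadratic differential on a hyperbolic surface
of finite area. Such a differential is bounded in the hyperbolic metric.

\begin{proposition}[Adjustable periods]\label{adjustable}
There is a subgroup $\Gamma\subset\Gamma(2)$ of finite index, in which
$\sigma$ represents a simple closed geodesic $c$ on $W=\hy/\Gamma$. There are
also a compact set $K\subset\hy$, a number $\kappa>0$, and cusp forms $\Phi_s$
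for $\Gamma$, depending affinely on $s\in[-1,1]^2$, with the following
property.

Let $\sigma_s$ be a continuous family of M\"obius transformations within
$\kappa$ of $\sigma$. Let $q_+^s$ and $q_-^s$ be continuous families of
$\sigma_s$-invariant holomorphic quadratic differentials, on domains
containing $K$ and its complex conjugate respectively. Suppose that on $K$
$$\big|q_+^s-(\Phi_s-\tfrac12p)\big|<\kappa,\qquad
\big|(q_-^s)^*-(-\Phi_s-\tfrac12p)\big|<\kappa .$$
Then for some $s$, both $q_+^s$ and $q_-^s$ have a $\sigma_s$-invariant
horizontal leaf.
\end{proposition}

\begin{proof}[Proof of \ref{adjustable}]
Take $A$, $\alpha_\pm$ and $\varphi$ from \ref{two leaves}. Put
$\varphi_+=\varphi$ and $\varphi_-=-\varphi-p$, so that $\alpha_\pm$ is a
horizontal leaf of $\varphi_\pm$. For quadratic differentials $\chi$
holomorphic near $A$, define
$$\Lambda_\pm(\chi)=\oint_{\alpha_\pm}\frac{\chi}{\sqrt{\varphi_\pm}} .$$

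These two functionals are linearly independent over $\mathbb C$. For suppose
that $a\Lambda_+=b\Lambda_-$. Identify $A$ with a round annulus; the
coordinate $\zeta$ extends past the analytic boundary. Testing with
$\chi=\zeta^kd\zeta^2$ shows that the vector fields $a/\sqrt{\varphi_+}$ on
$\alpha_+$ and $b/\sqrt{\varphi_-}$ on $\alpha_-$ have the same Laurent
coefficients. They are therefore the boundary values of one holomorphic vector
field $V$ on $A$. Then $V^2\varphi_+=a^2$ and $V^2\varphi_-=b^2$ throughout
$A$, so $(a^2+b^2)\varphi=-a^2p$. As $\varphi$ is not a multiple of $p$, we
get $a=b=0$.

Choose $\chi_1$ and $\chi_2$ with
$$\Lambda_+(\chi_1)=i,\quad\Lambda_-(\chi_1)=0,\qquad
\Lambda_+(\chi_2)=0,\quad\Lambda_-(\chi_2)=-i .$$
Put $\varphi_s=\varphi+t(s_1\chi_1+s_2\chi_2)$. The period for $\sigma$ is
twice that for $\gamma$. So the periods of $\varphi_s$ along $\alpha_+$, and
of $-\varphi_s-p$ along $\alpha_-$, have imaginary parts
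$$ts_1+O(t^2)\qquad\text{and}\qquad ts_2+O(t^2).$$
Fix $t>0$ so small that \ref{closing} applies to these differentials, and that
the two imaginary parts have the signs of $s_1$ and $s_2$ on the sides
$s_1=\pm1$ and $s_2=\pm1$ respectively.

Let $A'$ be a compact annular neighborhood of $A$ on which all these
differentials are holomorphic. Let $K\subset\hy$ be a compact neighborhood of
fundamental arcs for $\sigma$ in the lifts of $\alpha_\pm$, projecting into
$A'$. There is a $\kappa>0$ such that \ref{closing} still applies, and the
signs persist, when the differentials are changed by at most $2\kappa$ on $K$
and $\sigma$ is changed by at most $\kappa$. The Poincar\'e--Miranda theorem
then gives an $s$ at which both periods are real, and so both leaves close.

It remains to find $\Gamma$ and cusp forms $\Phi_s$ within $\kappa$ of
$\varphi_s+\frac12p$ on $K$. It is enough to approximate the three
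differentials $\varphi+\frac12p$, $\chi_1$ and $\chi_2$. By Runge's theorem,
each is a uniform limit on $A'$ of Laurent polynomials in a round coordinate
on $\hy/\langle\gamma\rangle$. Such a polynomial $\chi$ is integrable on
$\hy/\langle\sigma\rangle$.

Let $C_r$ be the $r$-neighborhood of the core geodesic of
$\hy/\langle\sigma\rangle$. By Scott's theorem \cite{Sc}, there is a subgroup
$\Gamma\ni\sigma$ of finite index in $\Gamma(2)$ such that $C_r$ embeds in
$\hy/\Gamma$. In particular the core projects to a simple closed geodesic. The
Poincar\'e series $\Theta\chi=\sum_{g\in\langle\sigma\rangle\backslash\Gamma}g^*\chi$
is a cusp form. Since $C_r$ embeds,
$$\int_{C_r}|\Theta\chi-\chi|\le\int_{(\hy/\langle\sigma\rangle)\setminus C_r}|\chi| .$$
The right side tends to zero as $r\to\infty$. By the mean value inequality,
$\Theta\chi\to\chi$ uniformly on $K$. So any large $r$ will serve.
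\end{proof}

\section{An estimate for a half-plane with horodiscs removed}\label{estimate}

Keep the group $\Gamma$ of \ref{adjustable}. Let $\Gamma_h$ be Fuchsian
quasiconformal deformations of $\Gamma$ which converge to $\Gamma$ as
$h\to\infty$. Each parabolic fixed point $b$ of $\Gamma_h$ corresponds to a
cusp of $\Gamma$, of some integer width $n$. Choose a half-plane coordinate in
which $b=\infty$ and the stabilizer of $b$ is generated by $z\mapsto z+n$, and
let $y_b$ be the imaginary part of this coordinate. For $\Gamma$ itself,
$y_b(z)=\im g(z)$, where $g\in\PSL_2(\Z)$ takes $b$ to $\infty$.

\begin{theorem}[Removing horodiscs]\label{horodiscs}
Fix a constant $C$. Let $\Omega_h$ be simply connected $\Gamma_h$-invariant
domains with
$$\{y_b\le h-C\text{ for all }b\}\subset\Omega_h\subset\{y_b<h+C\text{ for all }b\}.$$
Then, uniformly on compact subsets of $\hy$,
$$h^2\,q_{\Omega_h}\longrightarrow-\frac{\pi^2}2\,p .$$
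\end{theorem}

\begin{proof}[Proof of \ref{horodiscs}]
Put $v=\log(\rho_{\Omega_h}/\rho_\hy)\ge0$. It satisfies $\Delta v=e^{2v}-1$,
where $\Delta$ is the hyperbolic Laplacian. For the complement of a single
horodisc $\{y_b\ge t\}$, which is a strip in the coordinate at $b$, the
corresponding function is $V(y_b/t)$, where
$$V(a)=\log\frac{\pi a}{\sin\pi a}=\frac{\pi^2}6a^2+O(a^4).$$
We claim that on the set where all $y_b<h-C$,
\begin{equation}\label{sandwich}
\sup_b V\Big(\frac{y_b}{h+C}\Big)\le v\le\sum_bV\Big(\frac{y_b}{h-C}\Big).
\end{equation}
The first inequality is the Schwarz lemma. For the second, which is a form of
the submultiplicativity of the Poincar\'e metric (compare \cite{KR}), call the
sum $v_1$ and its terms $V_b$. It converges, because the Eisenstein series
$\mathcal E_h=\sum_by_b^2$ does, and
$$\Delta v_1=\sum_b(e^{2V_b}-1)\le e^{2v_1}-1 .$$
The set in question is relatively compact modulo $\Gamma_h$. The function $v$
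is bounded on it, while $v_1$ tends to infinity at its boundary. So $v-v_1$
attains a maximum. If this maximum were positive we would have
$\Delta(v-v_1)>0$ there, which is impossible. This proves \eqref{sandwich}.

The series $\mathcal E_h$ converge locally uniformly to the corresponding
series $\mathcal E=\sum_g(\im gz)^2$ for $\Gamma$, where $g$ runs over the
same cosets as in the definition of $E$. By \eqref{sandwich}, $h^2v$ is
bounded on compact sets. By elliptic regularity, every sequence of these
functions has a subsequence which converges with its derivatives. The limit
$u$ is $\Gamma$-invariant, and for every $b$ it satisfies
$$\Delta u=2u,\qquad\frac{\pi^2}6\,y_b^2\le u\le\frac{\pi^2}6\,\mathcal E .$$
Now $\mathcal E-y_b^2$ tends to zero in the cusp $b$. So
$\frac{\pi^2}6\mathcal E-u$ is a nonnegative solution of $\Delta f=2f$ on $W$
which tends to zero in every cusp. It vanishes by the maximum principle. Thus
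$h^2v\to\frac{\pi^2}6\mathcal E$, together with its derivatives.

By \eqref{schwarzian},
$$q_{\Omega_h}=2\,\big(v_{zz}-iv_z/y-v_z^2\big)\,dz^2 .$$
The last term is $O(h^{-4})$. The linear part is an operator which commutes
with isometries of $\hy$, and it sends $y^2$ to $-3\,dz^2$. It therefore sends
$\mathcal E$ to $-3p$, and the theorem follows.
\end{proof}

\section{Foliations which do not fill}\label{proof}

We can now construct the examples.

\begin{maintheorem}
There is a number $g_0$ such that, if $S$ has genus at least $g_0$, some
non-Fuchsian quasi-Fuchsian manifold $Q\cong S\times\R$ has closed horizontal
leaves of $q_+$ and of $q_-$ homotopic to the same essential simple closed
curve.
\end{maintheorem}

\begin{proof}[Proof of \ref{main}]
Take $\Gamma$, $W$, $c$, $K$, $\kappa$ and $\Phi_s$ from \ref{adjustable}. Let
$W$ have $k$ cusps, of widths $n_1,\dots,n_k$, and let $g_0$ be the genus of
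$W$ plus $k$. A closed surface $S$ of genus at least $g_0$ is obtained from
$W$ by truncating the cusps and attaching surfaces $S_1,\dots,S_k$, each with
one boundary curve and positive genus. Let $\delta$ be the multicurve along
which they are attached. Then $c$ is an essential simple closed curve on $S$,
disjoint from $\delta$.

Let $h$ be large and put $\eta=\pi^2/h^2$. All the estimates below are uniform
in $s$.

\medskip\noindent\emph{Deforming $\Gamma$.}
Let $f$ be the quasiconformal map of the sphere, fixing $0$, $1$ and $\infty$,
whose Beltrami coefficient is $-2\eta y^2\overline{\Phi_s}$ in $\hy$ and zero
in the lower half-plane. The group $G=f\Gamma f^{-1}$ is quasi-Fuchsian with
cusps. Call its two invariant domains $\hat\Omega_\pm$, where
$\hat\Omega_+=f(\hy)$, and put $\sigma_s=f\sigma f^{-1}$. As $h\to\infty$, the
map $f$ tends to the identity and $\sigma_s$ tends to $\sigma$.

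By the theorem of Ahlfors and Weill \cite{AW}, the Schwarzian of $f$ in the
lower half-plane is $\eta\Phi_s^*$. Let $\tilde f$ be the normalized
quasiconformal map of $\hy$ to itself with the same coefficient as $f$, so
that $u=\tilde f\circ f^{-1}$ uniformizes $\hat\Omega_+$. The first variation
of $\tilde f$ is the sum of the first variation of $f$ and its reflection
\cite{AB}. So the first variation of $u$ is the reflection of that of $f$.
Hence, on compact sets,
\begin{equation}\label{first order}
q_{\hat\Omega_+}=\eta\Phi_s+O(\eta^2),\qquad
q_{\hat\Omega_-}^{\,*}=-\eta\Phi_s+O(\eta^2).
\end{equation}

\medskip\noindent\emph{The limit group.}
At the $j$th cusp of $G$ choose a M\"obius coordinate $z_j$ in which the
stabilizer is generated by $z_j\mapsto z_j+n_j$. We can choose it to depend
continuously on $s$, and to be close to the corresponding coordinate for
$\Gamma$. For large $h$ the limit set of $G$ lies in $|\im z_j|\le1$, and the
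discs $\im z_j>3$ and $\im z_j<-3$, together with their translates by $G$, are
pairwise disjoint or equal.

For each $j$ fix a Fuchsian group uniformizing the interior of $S_j$ with a
cusp. Let $L_j$ be a conjugate of it whose limit set is the line $\im z_j=h$,
and whose stabilizer of $\infty$ is generated by $z_j\mapsto z_j+n_j$. We take
$L_j$ to be a fixed group translated by $ih$. There is a constant $C\ge3$,
independent of $h$, such that the half-planes $\im z_j<h-C$ and $\im z_j>h+C$
are precisely invariant in $L_j$ under this stabilizer. Let $T_j$ be the
translation $z_j\mapsto z_j+2ih$.

For large $h$ the Klein--Maskit combination theorems \cite[Ch.~VII]{Mas} apply,
as in \cite{Br,Mag}. The amalgamations along the lines $\im z_j=\pm h/2$ give
groups
$$G_+=\langle G,L_1,\dots,L_k\rangle,\qquad
G_-=\langle G,T_1^{-1}L_1T_1,\dots,T_k^{-1}L_kT_k\rangle,$$
each isomorphic to $\pi_1(S)$, with invariant components
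$\Omega_\pm\subset\hat\Omega_\pm$. Each $T_j$ carries the line
$\im z_j=-h/2$ to the line $\im z_j=3h/2$. Adjoining the $T_j$ to $G_+$ gives
a geometrically finite group. Its quotient $N_s$ is
$S\times\R\setminus\delta\times\{0\}$, with a rank two cusp at each component
of $\delta$ and no other cusps. Its conformal boundary consists of
$$X_s=\Omega_+/G_+\qquad\text{and}\qquad Y_s=\Omega_-/G_- .$$
The groups depend continuously on $s$. By Marden's stability theorem
\cite{Md}, the $N_s$ form a continuous family of quasiconformal deformations.

By the combination theorem, the limit set of $G_+$ lies in the union of the
limit set of $G$ and the $G$-translates of the closed discs $\im z_j\ge h-C$.
So $\Omega_+$ contains all of $\hat\Omega_+$ outside these discs. On the other
hand, $\Omega_+$ is connected and misses the limit set of $L_j$, so it misses
the discs $\im z_j\ge h$ and their translates.

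The map $u$ conjugates $G$ to the Fuchsian group
$\tilde f\Gamma\tilde f^{-1}$, which tends to $\Gamma$. In cusp coordinates,
$u$ commutes with translation by $n_j$, and it changes imaginary parts by at
most $1$, by the maximum principle. So the domains $u(\Omega_+)$ satisfy the
hypothesis of \ref{horodiscs}, for any choice of $s$ as a function of $h$. The
same reasoning applies to $f^{-1}(\Omega_-)$, after reflection. Combining
\ref{horodiscs} with \eqref{schwarzian} and \eqref{first order}, we find that
as $h\to\infty$,
\begin{equation}\label{limit}
\eta^{-1}q_{\Omega_+}\to\Phi_s-\tfrac12p,\qquad
\eta^{-1}q_{\Omega_-}^{\,*}\to-\Phi_s-\tfrac12p
\end{equation}
uniformly on $K$. Fix $h$ so large that the errors in \eqref{limit}, and the
distance from $\sigma_s$ to $\sigma$, are less than $\kappa/2$.

\medskip\noindent\emph{Returning to quasi-Fuchsian groups.}
Let $\tau$ be the product of the Dehn twists about the components of $\delta$,
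and consider
$$Q_{n,s}=Q(\tau^nX_s,\tau^{-n}Y_s).$$
The Schwarzians of $Q_{n,s}$ are differentials on $X_s$ and $Y_s$. Lift them
to $\Omega_+$ and $\Omega_-$, and divide by $\eta$. This gives continuous
families $q_\pm^s$ of $\sigma_s$-invariant differentials. By \ref{converge}
they tend to $\eta^{-1}q_{\Omega_\pm}$ as $n\to\infty$, uniformly in $s$. For
large $n$ they therefore satisfy the hypotheses of \ref{adjustable}.

So there is an $s$ for which both $q_+^s$ and $q_-^s$ have a
$\sigma_s$-invariant horizontal leaf. These leaves project to closed leaves on
$X_s$ and $Y_s$, homotopic to $c$. Since $\tau$ fixes $c$, they are homotopic
to $c$ in the marking of $Q=Q_{n,s}$ as well. The Schwarzians of $Q$ are not
zero, so $Q$ is not Fuchsian.
\end{proof}

\section{On the manifolds with given foliations}\label{last}

It remains to compare what happens for pairs which fill with what happens for
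the pair just constructed.

\begin{proof}[Proof of \ref{fibers}]
Let $Q(X,Y)$ have foliations $F_\pm$ at infinity. The extremal length of $F_+$
on $X$ is $\int_X|q_+|$, which is at most $3\pi|\chi(S)|$ by Nehari's
inequality, as observed in \cite{Sch17}. The square of the hyperbolic length
of $F_+$ on $X$ is at most $2\pi|\chi(S)|$ times its extremal length. By
Bers's inequality \cite[Proposition~1.3]{Th}, its length in $Q(X,Y)$ is at
most twice its length on $X$. The same holds for $F_-$ and $Y$. So both
foliations have length in $Q(X,Y)$ bounded in terms of the genus. If they
fill, Theorem~\ref{double} shows that every sequence of manifolds with these
foliations has a subsequence which converges in $\AH(S)$.

Now let $Q=Q(X,Y)$ and $c$ be as in \ref{main}, and let $\tau_c$ be the Dehn
twist about $c$. It fixes $F_+$ and $F_-$, because neither crosses $c$. The
manifolds $Q(\tau_c^nX,\tau_c^nY)$, which differ from $Q$ only by their
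markings, therefore all have the same foliations at infinity. Let $d$ be a
curve which crosses $c$. Its length in the $n$th manifold is the length of
$\tau_c^{-n}d$ in $Q$. This tends to infinity, since lengths in a
quasi-Fuchsian manifold are comparable to lengths on $X$. So the sequence
leaves every compact subset of $\AH(S)$.
\end{proof}

\begin{thebibliography}{Sch25}

\bibitem[AB]{AB} L.~Ahlfors and L.~Bers, \emph{Riemann's mapping theorem for
variable metrics}, Ann. of Math. \textbf{72} (1960).

\bibitem[AW]{AW} L.~Ahlfors and G.~Weill, \emph{A uniqueness theorem for
Beltrami equations}, Proc. Amer. Math. Soc. \textbf{13} (1962).

\bibitem[BO88]{BO88} F.~Bonahon and J.-P.~Otal, \emph{Vari\'et\'es
hyperboliques \`a g\'eod\'esiques arbitrairement courtes}, Bull. London Math.
Soc. \textbf{20} (1988).

\bibitem[BO04]{BO04} F.~Bonahon and J.-P.~Otal, \emph{Laminations mesur\'ees
de plissage des vari\'et\'es hyperboliques de dimension 3}, Ann. of Math.
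\textbf{160} (2004).

\bibitem[Br]{Br} K.~Bromberg, \emph{The space of Kleinian punctured torus
groups is not locally connected}, Duke Math. J. \textbf{156} (2011).

\bibitem[Ch]{Ch} D.~Choudhury, \emph{Measured foliations at infinity of
quasi-Fuchsian manifolds close to the Fuchsian locus}, arXiv:2111.01614.

\bibitem[CM]{CM} D.~Choudhury and V.~Markovi\'c, \emph{Measured foliations at
infinity of quasi-Fuchsian manifolds}, arXiv:2505.04111.

\bibitem[Co]{Co} T.~Comar, \emph{Hyperbolic Dehn surgery and convergence of
Kleinian groups}, Ph.D. thesis, University of Michigan, 1996.

\bibitem[Du]{Du} D.~Dumas, \emph{Complex projective structures}, Handbook of
Teichm\"uller theory, Vol.~II, Eur. Math. Soc., 2009.

\bibitem[KT]{KT} S.~Kerckhoff and W.~Thurston, \emph{Non-continuity of the
action of the modular group at Bers' boundary of Teichm\"uller space}, Invent.
Math. \textbf{100} (1990).

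\bibitem[KR]{KR} D.~Kraus and O.~Roth, \emph{Strong submultiplicativity of the
Poincar\'e metric}, J. Anal. \textbf{24} (2016).

\bibitem[Mag]{Mag} A.~Magid, \emph{Deformation spaces of Kleinian surface
groups are not locally connected}, Geom. Topol. \textbf{16} (2012);
arXiv:1003.4541.

\bibitem[Md]{Md} A.~Marden, \emph{The geometry of finitely generated Kleinian
groups}, Ann. of Math. \textbf{99} (1974).

\bibitem[Mar]{Mar} V.~Markovi\'c, \emph{Non-uniqueness of minimal surfaces in
a product of closed Riemann surfaces}, Geom. Funct. Anal. \textbf{32} (2022).

\bibitem[Mas]{Mas} B.~Maskit, \emph{Kleinian groups}, Springer, 1988.

\bibitem[Sch17]{Sch17} J.-M.~Schlenker, \emph{Notes on the Schwarzian tensor
and measured foliations at infinity of quasifuchsian manifolds},
arXiv:1708.01852.

\bibitem[Sch19]{Sch19} J.-M.~Schlenker, \emph{Volumes of quasifuchsian
manifolds}, arXiv:1903.09849.

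\bibitem[Sch25]{Sch25} J.-M.~Schlenker, \emph{Volume functions and boundary
data of 3-dimensional hyperbolic manifolds}, arXiv:2510.05627.

\bibitem[Sc]{Sc} P.~Scott, \emph{Subgroups of surface groups are almost
geometric}, J. London Math. Soc. \textbf{17} (1978).

\bibitem[Th]{Th} W.~Thurston, \emph{Hyperbolic structures on 3-manifolds, II:
Surface groups and 3-manifolds which fiber over the circle},
arXiv:math/9801045.

\end{thebibliography}
\end{document}
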